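\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\inv}{^{-1}}
\newcommand{\go}{{G^{(0)}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ItI}{\mathrm{I2I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

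\begin{document}

\title{Intermediate subalgebras of Cartan embeddings in exact C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subseteq A$ be a Cartan pair with $A$ an exact C*-algebra. We show that $D$ is Cartan in every intermediate C*-algebra if and only if each nontrivial isotropy group of the Weyl groupoid has order two and sits over a one-point orbit. Brown, Clark and Fuller obtained this characterization for nuclear $A$ and trivial twists. In particular, a C*-diagonal of an exact C*-algebra is a C*-diagonal of every intermediate C*-algebra. Conversely, a twisted \'etale groupoid has an exact reduced C*-algebra as soon as all of its free actions give pairs with this property. Thus the Galois correspondence for free actions, known for groups with the approximation property, holds for precisely the exact groups. We also settle the corresponding classification problem for quasi-Cartan pairs over rings.
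\end{abstract}

\subjclass[2020]{46L05, 22A22, 46L55, 16S99}
\keywords{Twisted groupoid, Cartan subalgebra, exact C*-algebra, Galois correspondence}

\maketitle

\section{Introduction}

In \cite{BCF}, Brown, Clark and Fuller call a Cartan pair $D\subseteq A$ \emph{purely Cartan} if $D$ is Cartan in every $C^*$-algebra between $D$ and $A$. If $\Sigma\to G$ is the twist of the pair, this says that every intermediate $C^*$-algebra comes from a wide open subgroupoid of $G$. They single out a condition on the isotropy of $G$, called $\ItI$ (Definition~\ref{def:I2I}). They prove that it is sufficient when $G$ is amenable, that is, when $A$ is nuclear \cite[Theorem~10.3]{BCF}, and that it characterizes purely Cartan pairs when the twist is also trivial \cite[Corollary~10.7]{BCF}. This extends the theorem of Brown, Exel, Fuller, Pitts and Reznikoff on diagonals in nuclear $C^*$-algebras \cite[Theorem~4.5]{BEFPR}. The von Neumann algebraic model for these results, due to Aoi \cite{Aoi}, involves no amenability. This suggests the following.

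\begin{ques}
Which Cartan pairs $D\subseteq A$ are purely Cartan when $A$ is not nuclear?
\end{ques}

Our main result, Theorem~\ref{thm:main}, gives the answer for all exact $C^*$-algebras and all twists: \emph{a Cartan pair with $A$ exact is purely Cartan if and only if $G$ is $\ItI$}. Exactness cannot be dropped, and among hypotheses on $G$ that pass to its transformation groupoids it cannot be weakened. Indeed, Theorem~\ref{thm:free} shows that $C_r^*(G;\Sigma)$ is exact if and only if every free action of $G$ gives a purely Cartan pair. For groups this is a characterization of exactness by a Galois correspondence (Corollary~\ref{cor:groups}).

The analytic problem is to show that an element of $C_r^*(G;\Sigma)$ which vanishes off an open subgroupoid $H$ lies in $C_r^*(H;\Sigma|_H)$; see Theorem~\ref{thm:general}. Earlier work beyond the nuclear case solves it by summing Fourier series with multipliers. In this way the Galois correspondence was proved for free actions of groups with the approximation property of Haagerup and Kraus \cite[Corollary~5.8]{BEFPR}. Kennedy and Ursu \cite{KU} extended it to noncommutative coefficients for the same groups, and Anshu, Amrutam and Karmakar \cite[Theorem~1.3]{AAK} extended it to principal groupoids with the Fej\'er property. Related results on supports are in \cite{BKa,FK,LQH}. No approximation property is needed for simple coefficient algebras \cite{CS,KM}, but there every intermediate algebra is the range of a conditional expectation. Here that happens only when $H$ is closed \cite[Theorem~3.5]{BEFPR}.

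We replace Fourier summation by coarse geometry. Theorem~\ref{thm:exact} shows that $C_r^*(G;\Sigma)$ is exact if and only if the source fibres of $G$ have the weighted uniform local amenability of Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite{BNSWW}. Geometric descriptions of exactness were known for groups \cite{Oz}, for uniform Roe algebras \cite{Sako20} and for inner amenable groupoids \cite{AD}, but not every \'etale groupoid is inner amenable \cite{BKr}. By an argument of Chen, Tessera, Wang and Yu \cite{CTWY}, the reduced norm of a compactly supported section is then controlled by a compact family of matrices of bounded size. This lets us replace the discontinuous operation of restricting to $H$ by a continuous cut-off.

After the preliminaries, we characterize exactness in Section~\ref{sec:exact} and solve the support problem in Section~\ref{sec:supports}. One consequence is that an \'etale groupoid with an exact reduced $C^*$-algebra is inner exact. In Section~\ref{sec:pC} we prove the main theorem, and in Section~\ref{sec:free} its converse for free actions. Lastly, Section~\ref{sec:rings} treats the version of the problem over rings. There we observe that the algebraic classification in \cite{BCF} needs correcting, and we give one that is valid for all rings and twists.

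\section{Preliminaries}

We make no separability assumptions. Tensor products of $C^*$-algebras are minimal, and we refer to \cite{BO} for exactness.

\subsection{Groupoids and twists}
Throughout, $G$ is a locally compact Hausdorff \'etale groupoid, so its unit space $\go$ is clopen. We write $Gx=s\inv(x)$ and $yGx=r\inv(y)\cap s\inv(x)$. A subgroupoid is \emph{wide} if it contains $\go$. The groupoid is \emph{principal} if its isotropy is $\go$, and \emph{effective} if the interior of its isotropy is $\go$.

Let $\Sigma\to G$ be a twist, with line bundle $L$. Put $\cH=\bigoplus_{\gamma\in G}L_\gamma$ and fix unit vectors $e_\gamma\in L_\gamma$. For $F\subseteq G$, let $p_F$ be the projection onto $\bigoplus_{\gamma\in F}L_\gamma$. A section $f$ of $L$, continuous or not, defines a matrix $\lambda(f)$ by
\[
\lambda(f)e_\eta=\sum_{\sigma\in Gr(\eta)}f(\sigma)e_\eta .
\]
Its $(\gamma,\eta)$ entry has modulus $|f(\gamma\eta\inv)|$ if $s(\gamma)=s(\eta)$, and is zero otherwise. We write $\|f\|\in[0,\infty]$ for its operator norm. If $f$ vanishes off a union of $m$ bisections, then
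\begin{equation}\label{eq:bisection}
\|f\|_\infty\le\|f\|\le m\|f\|_\infty .
\end{equation}
We put $S_f=\{\gamma:f(\gamma)\neq0\}$, and write $h\cdot f$ for the pointwise product of $f$ with a scalar function $h$.

Until Section~\ref{sec:rings} we let
\[
A=C_r^*(G;\Sigma)=\overline{\lambda(C_c(G;\Sigma))}\subseteq\cB(\cH)\qquad\text{and}\qquad D=C_0(\go).
\]
Each element of $A$ is given by a unique continuous section vanishing at infinity, and products and adjoints are given by the usual convolution formulas \cite[Proposition~2.8]{BFPR}. We identify elements with sections. Restriction to $\go$ is a faithful conditional expectation $E\colon A\to D$.

For an open set $U\subseteq G$, define
\[
A(U)=\overline{\{f\in C_c(G;\Sigma):\supp f\subseteq U\}}\quad\subseteq\quad A_U=\{a\in A:S_a\subseteq U\}.
\]
If $H$ is an open subgroupoid, then both $A(H)$ and $A_H$ are $C^*$-subalgebras, and $A(H)$ is the canonical copy of $C_r^*(H;\Sigma|_H)$ \cite[Lemma~2.7]{BFPR}.

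\subsection{Cartan pairs}
A maximal abelian $C^*$-subalgebra is \emph{Cartan} if it contains an approximate unit, is the range of a faithful conditional expectation, and its normalizers span a dense subspace. Here $n$ is a normalizer of $D$ if $nDn^*\cup n^*Dn\subseteq D$. Up to isomorphism, the Cartan pairs are the pairs $(A,D)$ above with $G$ effective, and the $C^*$-diagonals are those with $G$ principal \cite{Ren08,Raad}. An \emph{intermediate $C^*$-algebra} is a $C^*$-subalgebra $C$ with $D\subseteq C\subseteq A$.

The next lemma is essentially \cite[Theorem~3.3]{BEFPR}.

\begin{lem}\label{lem:regular}
Let $C$ be an intermediate $C^*$-algebra. Let $N_C$ be the set of $n\in C$ for which $S_n$ is a bisection, and put $H_C=\bigcup_{n\in N_C}S_n$.
\begin{enumerate}
\item $H_C$ is a wide open subgroupoid, and $A(H_C)=\overline{\spn}\,N_C\subseteq C$.
\item If $G$ is effective, then $D$ is Cartan in $C$ if and only if $C=A(H)$ for a wide open subgroupoid $H$.
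\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $D\subseteq N_C$, and that $S_{nn'}=S_nS_{n'}$ and $S_{n^*}=S_n\inv$ for $n,n'\in N_C$. So $H_C$ is a wide open subgroupoid. By \eqref{eq:bisection}, each $n\in N_C$ lies in $A(S_n)$. Conversely, a continuous section with compact support in $S_n$ equals $nd$ for some $d\in C_c(s(S_n))$. A partition of unity now gives $A(H_C)\subseteq\overline{\spn}\,N_C$.

For (2), all the axioms except the density of the span of the normalizers pass from $A$ to $C$. Elements supported on bisections are normalizers, so by (1) it is enough to show that $S_n$ is a bisection for every normalizer $n$. Suppose that $\gamma\ne\eta$ in $S_n$ have the same source. Choose disjoint open bisections $W\ni\gamma$ and $W'\ni\eta$ inside $S_n$. The nonempty open set $W(W')\inv$ contains no unit, so it is not contained in the isotropy. We may therefore assume that $r(\gamma)\ne r(\eta)$. Take positive $d,d'\in D$ with $dd'=0$ and $d(r(\gamma))=d'(r(\eta))=1$. Then $n^*dn,n^*d'n\in D$ are both nonzero at $s(\gamma)$, while their product is zero because $nn^*\in D$. Hence $s$ is injective on $S_n$. The same argument for $n^*$ shows that $r$ is injective on $S_n$.
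\end{proof}

We will use the following standard form of the minimax principle twice.

\begin{lem}\label{lem:minimax}
Let $Z$ be a nonempty compact Hausdorff space, let $\cQ\subseteq C(Z,\RR)$ be nonempty and convex, and suppose that $\max\phi\ge t$ for all $\phi\in\cQ$. Then there is a Radon probability measure $\nu$ on $Z$ with $\int\phi\,d\nu\ge t$ for all $\phi\in\cQ$.
\end{lem}

\begin{proof}
Separate $\cQ$ from the open convex set $\{\phi:\max\phi<t\}$ by a nonzero functional that is bounded above on the latter set. Such a functional is positive, and we normalize it.
\end{proof}

\section{Exactness}\label{sec:exact}

A \emph{window} is a nonempty compact set $K\subseteq G$ with $K=K\inv$ and $r(K)\subseteq K$. Every compact set lies in a window. A window makes $G$ into a graph: distinct $\gamma,\eta$ are adjacent if $s(\gamma)=s(\eta)$ and $\gamma\eta\inv\in K$. If $K$ is covered by $m$ bisections, then all degrees are at most $m$. For $F\subseteq G$, let $\partial F$ be the set of vertices outside $F$ that have a neighbour in $F$. A \emph{weight} is a nonzero finitely supported function $\mu\colon G\to[0,\infty)$, which we regard as a measure.

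The following is a fibrewise version of the property $\mathrm{ULA}_\mu$ of \cite{BNSWW}. For metric spaces of bounded geometry that property is equivalent to Yu's property~A \cite{BNSWW,Sako14}.

\begin{defn}\label{def:ULA}
We say $G$ is \emph{uniformly locally amenable} if for every window $K$ and every $\eps>0$ there is $N\in\NN$ with the following property: for every weight $\mu$ there is $F\subseteq G$ with $|F|\le N$ and $\mu(\partial F)<\eps\mu(F)$.
\end{defn}

We show that this is equivalent to exactness of $A$, after one lemma for each direction. The first combines the usual proof of Cheeger's inequality with the construction of ghost operators by functional calculus, as in \cite{RW}. The point for us is that its conclusion allows operator coefficients.

\begin{lem}\label{lem:ghost}
Suppose $G$ is not uniformly locally amenable. Then there are a window $K$, a continuous $g\colon\RR\to[0,1]$ with $g(0)=0$ and $g(1)=1$, and, for each $n\geq1$, a finite subset $V_n$ of a source fibre, a probability measure $\mu_n$ on $V_n$, and a symmetric $V_n\times V_n$ matrix $M_n$ with nonnegative entries, such that the following hold.
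\begin{enumerate}
\item $M_n(\gamma,\eta)=0$ unless $\gamma\eta\inv\in K$.
\item $\|M_n\|=1$ and $M_n\sqrt{\mu_n}=\sqrt{\mu_n}$.
\item Suppose that each $T_n$ is a self-adjoint $V_n\times V_n$ matrix over a unital $C^*$-algebra, and that $\|T_n(\gamma,\eta)\|\le M_n(\gamma,\eta)$ for all $\gamma,\eta$. Then $\|T_n\|\le1$ and
\[
\lim_{n\to\infty}\ \max_{\gamma,\eta\in V_n}\|g(T_n)(\gamma,\eta)\|=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
There are a window $K$, a number $\eps>0$ and weights $\mu_n$ such that
\begin{equation}\label{eq:expand}
\mu_n(\partial F)\ge\eps\mu_n(F)\qquad\text{whenever }|F|\le n .
\end{equation}
Adjacent vertices have the same source, so \eqref{eq:expand} survives restricting $\mu_n$ to a source fibre. Thus we may assume that $\mu_n$ is a probability measure whose support $V_n$ lies in one fibre. By \eqref{eq:expand} for singletons, every point of $V_n$ has a neighbour, so $r(V_n)\subseteq r(K)\subseteq K$. Cover $K$ by $m$ bisections and put
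\[
c=\frac{\eps}{m(1+\eps)},\qquad \theta=1-\frac{c^2}{2}\in(0,1).
\]

Fix $n$ and omit it from the notation. Let $w(\gamma,\eta)=\frac1m\min\{\mu(\gamma),\mu(\eta)\}$ if $\gamma,\eta$ are adjacent, and $w(\gamma,\eta)=0$ otherwise. Then $\sum_\eta w(\gamma,\eta)\le\mu(\gamma)$. For $\gamma\neq\eta$ in $V$, define
\[
M(\gamma,\eta)=\frac{w(\gamma,\eta)}{\sqrt{\mu(\gamma)\mu(\eta)}},\qquad M(\gamma,\gamma)=1-\frac1{\mu(\gamma)}\sum_{\zeta} w(\gamma,\zeta).
\]
Then (1) holds and $M\sqrt\mu=\sqrt\mu$. The Schur test with the positive vector $\sqrt\mu$ gives $\|M\|=1$, so (2) holds.

Let $F\subseteq V$ with $|F|\le n$. From each edge joining $F$ to $G\setminus F$ choose an endpoint of least $\mu$-measure, and let $\Lambda$ be the set of chosen points. Then $\partial(F\setminus\Lambda)\subseteq\Lambda$, so \eqref{eq:expand} gives $\mu(\Lambda)\ge\eps(\mu(F)-\mu(\Lambda))$. Hence
\begin{equation}\label{eq:edge}
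\sum_{\gamma\in F,\ \eta\notin F}w(\gamma,\eta)\ge\frac{\mu(\Lambda)}m\ge c\,\mu(F).
\end{equation}

Now let $\phi\ge0$ be supported on at most $n$ points of $V$, and suppose that $\xi=\phi\sqrt\mu$ is a unit vector. With sums taken over unordered edges $\{\gamma,\eta\}$, we have
\[
\sum w(\gamma,\eta)(\phi(\gamma)-\phi(\eta))^2=1-\langle M\xi,\xi\rangle,\qquad \sum w(\gamma,\eta)(\phi(\gamma)+\phi(\eta))^2\le2 .
\]
Apply \eqref{eq:edge} to the sets $\{\phi^2>t\}$, integrate over $t>0$, and use the Cauchy--Schwarz inequality. This gives
\[
c\le\sum w(\gamma,\eta)\,|\phi(\gamma)^2-\phi(\eta)^2|\le\sqrt{2(1-\langle M\xi,\xi\rangle)},
\]
that is, $\langle M\xi,\xi\rangle\le\theta$. Since $M$ is symmetric with nonnegative entries, its compression to any set of at most $n$ points therefore has norm at most $\theta$. The entry $M^{2k}(\gamma,\gamma)$ can be computed from the compression to the ball of radius $2k$ about $\gamma$. So
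\begin{equation}\label{eq:return}
M^{2k}(\gamma,\gamma)\le\theta^{2k}\qquad\text{whenever }(m+1)^{2k}\le n .
\end{equation}

Choose a continuous $g\colon\RR\to[0,1]$ that vanishes on $(-\infty,\sqrt\theta]$ and has $g(1)=1$. Let $T=T_n$ be as in (3). Entrywise domination gives $\|T\|\le\|M\|=1$ and $\|T^{2k}(\gamma,\gamma)\|\le M^{2k}(\gamma,\gamma)$. Also $0\le g(T)\le\theta^{-k}T^{2k}$. If $(m+1)^{2k}\le n$, then by \eqref{eq:return} the diagonal entries of $g(T)$ have norm at most $\theta^k$. Since $g(T)$ is positive, so do all its entries. As $k$ is arbitrary, (3) follows.
\end{proof}

Given a window, call $P\subseteq G$ \emph{$N$-sparse} if every connected component of the graph induced on $P$ has at most $N$ points. The next lemma is the greedy argument of \cite{BNSWW}.

\begin{lem}\label{lem:greedy}
Let $K$, $\eps$ and $N$ be as in Definition~\ref{def:ULA}. For every weight $\mu$ there is a finite $N$-sparse set $P$ with $\mu(G\setminus P)\le\eps\mu(G)$.
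\end{lem}

\begin{proof}
Put $\mu_1=\mu$. If $\mu_j\ne0$, choose $F_j$ with $|F_j|\le N$ and $\mu_j(\partial F_j)<\eps\mu_j(F_j)$. Deleting points of $\mu_j$-measure zero from $F_j$ preserves this inequality, so we may assume that $F_j\subseteq\supp\mu_j$. Let $\mu_{j+1}$ be the restriction of $\mu_j$ to the complement of $F_j\cup\partial F_j$. The supports decrease strictly, so the process stops. The sets $F_j$ are disjoint and no edge joins two of them. Thus $P=\bigcup_jF_j$ is $N$-sparse, and $\mu(G\setminus P)=\sum_j\mu_j(\partial F_j)\le\eps\mu(P)$.
\end{proof}

In the first half of the next proof, the test vectors $\xi_n$ are weighted versions of those in Wassermann's proof that the full $C^*$-algebra of a free group is not exact \cite{Was}. The second half uses random sparse sets, as in \cite{Elek}.

\begin{thm}\label{thm:exact}
Let $\Sigma\to G$ be a twist over a locally compact Hausdorff \'etale groupoid. Then $C_r^*(G;\Sigma)$ is exact if and only if $G$ is uniformly locally amenable.
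\end{thm}

\begin{proof}
Suppose that $A$ is exact, so that $\tilde A=A+\CC1\subseteq\cB(\cH)$ is exact. Suppose also that $G$ is not uniformly locally amenable, and take $K,g,V_n,\mu_n,M_n$ from Lemma~\ref{lem:ghost}. By compactness there are contractions $u_1,\dots,u_m\in C_c(G;\Sigma)$, each supported in a bisection, and a partition of $K\setminus\go$ into sets $K_1,\dots,K_m$ with $|u_i|=1$ on $K_i$. If $\gamma\eta\inv\in K_i$, then $u_ie_\eta=z(\gamma,\eta)e_\gamma$ for some $z(\gamma,\eta)\in\TT$.

Let $v_{0,n}$ be the diagonal part of $M_n$. For $1\le i\le m$, define a $V_n\times V_n$ matrix by
\[
v_{i,n}(\gamma,\eta)=\begin{cases}\overline{z(\gamma,\eta)}\,M_n(\gamma,\eta)&\text{if }\gamma\eta\inv\in K_i,\\0&\text{otherwise.}\end{cases}
\]
Each $v_{i,n}$ has at most one nonzero entry in each row and column, and its entries have modulus at most one. Let $B\subseteq\prod_n\cB(\ell^2V_n)$ be the unital $C^*$-algebra generated by the sequences $v_i=(v_{i,n})_n$, and let
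\[
J=\Big\{b\in B:\ \max_{\gamma,\eta}|b_n(\gamma,\eta)|\to0\Big\}.
\]
This is a closed self-adjoint subspace that is stable under multiplication by each $v_i$ and $v_i^*$. So it is an ideal of $B$.

In $\tilde A\otimes B$ put
\[
T'=1\otimes v_0+\sum_{i=1}^mu_i\otimes v_i,\qquad T=\tfrac12\big(T'+(T')^*\big).
\]
For $y\in\tilde A\otimes B$, let $y_n$ be its image in $\tilde A\otimes\cB(\ell^2V_n)$, viewed as a matrix over $\tilde A$. The sets $K_i$ are disjoint and $M_n$ is symmetric, so $\|T_n(\gamma,\eta)\|\le M_n(\gamma,\eta)$. By Lemma~\ref{lem:ghost}(3), every slice $(\varphi\otimes\id)(g(T))$ with $\varphi\in\tilde A^*$ lies in $J$. Slices separate the points of a minimal tensor product, so $g(T)$ maps to zero in $\tilde A\otimes(B/J)$. Exactness now gives
\begin{equation}\label{eq:inJ}
g(T)\in\tilde A\otimes J .
\end{equation}

Consider the unit vectors $\xi_n=\sum_{\eta\in V_n}\sqrt{\mu_n(\eta)}\,e_\eta\otimes\delta_\eta$ in $\cH\otimes\ell^2V_n$. For $a\in\tilde A$ and $b\in J$ we have $b^*b\in J$, so
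\[
\|(a\otimes b_n)\xi_n\|^2\le\|a\|^2\sum_{\eta}\mu_n(\eta)\,(b^*b)_n(\eta,\eta)\longrightarrow0 .
\]
Hence $g(T_n)\xi_n\to0$ by \eqref{eq:inJ}. On the other hand, the choice of phases gives
\[
T_n'(e_\eta\otimes\delta_\eta)=\sum_{\gamma\in V_n}M_n(\gamma,\eta)\,e_\gamma\otimes\delta_\gamma .
\]
So $T_n'\xi_n=\xi_n$, and thus $\langle T_n\xi_n,\xi_n\rangle=1$. Since $\|T_n\|\le1$, we get $T_n\xi_n=\xi_n$ and $g(T_n)\xi_n=\xi_n$. This is a contradiction.

Conversely, suppose that $G$ is uniformly locally amenable. Fix a window $K$, covered by $m$ bisections, fix $\eps>0$, and take $N$ from Definition~\ref{def:ULA}. The $N$-sparse sets form a closed subset $Z$ of $\{0,1\}^G$. By Lemma~\ref{lem:greedy}, we may apply Lemma~\ref{lem:minimax} with $t=1-\eps$ to the functions $P\mapsto\mu(P)$, where $\mu$ runs over the weights of mass one. We obtain a probability measure $\nu$ on $Z$ with $\nu\{P:\gamma\in P\}\ge1-\eps$ for every $\gamma\in G$.

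For $1\le|F|\le N$, let $c_F$ be the $\nu$-probability that $F$ is a component of $P$. Then $\sum_Fc_Fp_F\le1$, so we have completely positive contractions
\[
A\xrightarrow{\ \alpha\ }\prod_{1\le|F|\le N}\cB(p_F\cH)\xrightarrow{\ \beta\ }\cB(\cH),\qquad\alpha(a)=(p_Fap_F)_F,\quad\beta((b_F)_F)=\sum_Fc_Fb_F .
\]
The middle algebra is a finite direct sum of matrix algebras over abelian $C^*$-algebras, so it is nuclear. If $\gamma$ and $\eta$ are equal or adjacent, then $\beta\alpha$ multiplies the $(\gamma,\eta)$ entry by $\nu\{P:\gamma,\eta\in P\}\in[1-2\eps,1]$. So for $f\in C_c(G;\Sigma)$ vanishing off $K$, the Schur test gives $\|\beta\alpha(f)-f\|\le2m\eps\|f\|_\infty$. As $K$ and $\eps$ are arbitrary, the inclusion $A\subseteq\cB(\cH)$ is a nuclear map. Hence $A$ is exact.
\end{proof}

\section{Supports in open subgroupoids}\label{sec:supports}

In this section we show that $A_H=A(H)$ when $A$ is exact. For a tuple $z=(\gamma_1,\dots,\gamma_k)$ of distinct elements with a common source, and for any section $f$, put
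\[
\rho_z(f)=\|p_F\lambda(f)p_F\|,\qquad\text{where }F=\{\gamma_1,\dots,\gamma_k\}.
\]
This is a seminorm in $f$. It is bounded by $\|f\|$ and by $\sum_{i,j}|f(\gamma_i\gamma_j\inv)|$. If $f$ is continuous, then local triviality of $L$ shows that $\rho_z(f)$ is continuous in $z$.

For a window $K$, let $K^N\subseteq G$ be the compact set of products of $N$ elements of $K$. Let $Z(K,N)$ be the space of all tuples as above that have length at most $N$ and entries in $K^N$. Having a common source is a closed condition. So is distinctness, because it says that $\gamma_i\gamma_j\inv$ lies outside the open set $\go$ for $i\ne j$. Hence $Z(K,N)$ is compact.

The first lemma adapts the proof in \cite{CTWY} that metric sparsification implies operator norm localization.

\begin{lem}\label{lem:ONL}
Suppose that $A$ is exact and $K$ is a window. Then there is $N\in\NN$ such that every $f\in C_c(G;\Sigma)$ vanishing off $K$ satisfies
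\[
\|f\|\le2\max_{z\in Z(K,N)}\rho_z(f).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:exact} we may take $N$ from Definition~\ref{def:ULA} with $\eps=1/16$. Let $\xi,\zeta\in\cH$ be finitely supported unit vectors, and apply Lemma~\ref{lem:greedy} to $\mu(\gamma)=|\xi(\gamma)|^2+|\zeta(\gamma)|^2$. The resulting set $P$ has $\mu(G\setminus P)\le1/8$, so $\|(1-p_P)\xi\|+\|(1-p_P)\zeta\|\le1/2$. Therefore
\[
|\langle\lambda(f)\xi,\zeta\rangle|\le\|p_P\lambda(f)p_P\|+\tfrac12\|f\| .
\]
The operator $p_P\lambda(f)p_P$ is the direct sum of the compressions $p_F\lambda(f)p_F$ over the components $F$ of $P$. If such a compression is nonzero, then $r(\gamma_0)\in K$ for some $\gamma_0\in F$. Since $F$ is connected and $|F|\le N$, we then have $F\gamma_0\inv\subseteq K^N$. Right multiplication by $e_{\gamma_0}^*$ is a unitary equivalence between the compressions to $F$ and to $F\gamma_0\inv$. Hence $\|p_P\lambda(f)p_P\|\le\max_z\rho_z(f)$. Now take the supremum over $\xi$ and $\zeta$.
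\end{proof}

\begin{prop}\label{prop:distance}
Suppose that $A$ is exact. For every open set $U\subseteq G$ and every $b\in C_c(G;\Sigma)$,
\[
\dist(b,A(U))\le2\,\|1_{G\setminus U}\cdot b\| .
\]
\end{prop}

\begin{proof}
Choose a window $K\supseteq\supp b$, take $N$ from Lemma~\ref{lem:ONL}, and put $Z=Z(K,N)$ and $t=\frac12\dist(b,A(U))$. For $h\in C_c(U)$ with $0\le h\le1$, define $\phi_h\in C(Z,\RR)$ by
\[
\phi_h(z)=\rho_z\big((1-h)\cdot b\big).
\]
Since $h\cdot b\in A(U)$, Lemma~\ref{lem:ONL} gives $\max\phi_h\ge t$. The value $\phi_h(z)$ is a convex function of $h$, so the continuous functions that dominate some $\phi_h$ form a convex set. By Lemma~\ref{lem:minimax} there is a single Radon probability measure $\nu$ on $Z$ with $\int\phi_h\,d\nu\ge t$ for all $h$.

Write $1-h=1_{G\setminus U}+(1_U-h)$. For $z=(\gamma_1,\dots,\gamma_k)$ this gives
\[
\phi_h(z)\le\|1_{G\setminus U}\cdot b\|+\|b\|_\infty\sum_{i,j}(1_U-h)(\gamma_i\gamma_j\inv).
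\]
Let $\nu'$ be the sum of the push-forwards of $\nu$ under the finitely many continuous maps $z\mapsto\gamma_i\gamma_j\inv$, each defined on a clopen subset of $Z$. Then $\nu'$ is a finite Radon measure on $G$, and
\[
t\le\|1_{G\setminus U}\cdot b\|+\|b\|_\infty\int(1_U-h)\,d\nu'
\]
for all $h$. By inner regularity and Urysohn's lemma, the last integral can be made arbitrarily small.
\end{proof}

\begin{thm}\label{thm:support}
Suppose that $C_r^*(G;\Sigma)$ is exact and that $H\subseteq G$ is an open subgroupoid. Then every element of $C_r^*(G;\Sigma)$ that vanishes off $H$ belongs to $C_r^*(H;\Sigma|_H)$.
\end{thm}

\begin{proof}
The cosets $H\gamma$ with $r(\gamma)\in H$ are pairwise equal or disjoint. Two elements $\gamma,\eta$ lie in a common coset exactly when $s(\gamma)=s(\eta)$ and $\gamma\eta\inv\in H$. So for $c\in A$ we have $\lambda(1_H\cdot c)=\bigoplus_Qp_Q\lambda(c)p_Q$, where $Q$ runs over the cosets. Thus $\|1_H\cdot c\|\le\|c\|$ and $\|1_{G\setminus H}\cdot c\|\le2\|c\|$.

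Let $a\in A_H$ and $b\in C_c(G;\Sigma)$. Then $1_{G\setminus H}\cdot b=1_{G\setminus H}\cdot(b-a)$ has norm at most $2\|a-b\|$. By Proposition~\ref{prop:distance},
\[
\dist(a,A(H))\le\|a-b\|+\dist(b,A(H))\le5\|a-b\| .
\]
Letting $b\to a$ gives $a\in A(H)$.
\end{proof}

For second countable inner amenable groupoids with trivial twist, the next corollary follows from the work of Anantharaman-Delaroche \cite{AD}.

\begin{corollary}
If $C_r^*(G;\Sigma)$ is exact, then the twist is inner exact. That is, for every closed invariant set $X\subseteq\go$ with complement $U$, the kernel of the restriction map $C_r^*(G;\Sigma)\to C_r^*(GX;\Sigma|_{GX})$ is $C_r^*(GU;\Sigma|_{GU})$.
\end{corollary}

\begin{proof}
The kernel is $A_{GU}$, so Theorem~\ref{thm:support} applies with $H=GU$.
\end{proof}

\section{Purely Cartan pairs}\label{sec:pC}

\begin{defn}[{\cite[Definition~8.8]{BCF}}]\label{def:I2I}
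The groupoid $G$ is $\ItI$ if, for all units $u$ and $v$ with $|uGv|>1$, we have $u=v$, $vG=Gv=vGv$ and $|vGv|=2$.
\end{defn}

We use the following reformulation:
\begin{equation}\label{eq:I2I}
G\text{ is }\ItI\iff(r,s)\text{ is injective on }G\setminus\go .
\end{equation}
Indeed, if $G$ is $\ItI$, then of two distinct elements with the same range and source, one is a unit. Conversely, assume injectivity and suppose $|uGv|>1$. Then $uGv$ consists of a unit and one other element, so $u=v$ and $|vGv|=2$. If $wGv$ were nonempty for some $w\ne v$, it would contain two non-units. Hence $Gv=vGv=vG$.

The next lemma removes amenability from \cite[Lemma~10.5]{BCF}. For principal groupoids it is \cite[Theorem~4.4]{BEFPR}.

\begin{lem}\label{lem:sandwich}
Suppose that $G$ is $\ItI$ and $C$ is an intermediate $C^*$-algebra. Then $A(H_C)\subseteq C\subseteq A_{H_C}$.
\end{lem}

\begin{proof}
The first inclusion is in Lemma~\ref{lem:regular}. For the second, let $a\in C$ and $\gamma\in S_a\setminus\go$. We must show that $\gamma\in H_C$. Replacing $a$ by $a-E(a)$, we may assume that $E(a)=0$. Choose an open bisection $W\subseteq G\setminus\go$ containing $\gamma$, and $h\in C_c(W)$ with $0\le h\le1$ and $h(\gamma)=1$. It suffices to show that $h\cdot a\in C$.

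Let $\delta>0$, and choose $b\in C_c(G;\Sigma)$ supported in $G\setminus\go$ with $\|a-b\|<\delta$. The set $Q=\supp b\setminus W$ is compact, and $(r,s)(Q)$ is disjoint from $(r,s)(W)$ by \eqref{eq:I2I}. So we can cover $\supp h$ by open sets $W_1,\dots,W_k\subseteq W$ such that each $r(W_j)\times s(W_j)$ misses $(r,s)(Q)$. Write $h=\sum_jh_j$ with $0\le h_j\in C_c(W_j)$. Define $d_j\in C_c(s(W_j))$ and $d_j'\in C_c(r(W_j))$ by
\[
d_j(s(\tau))=d_j'(r(\tau))=h_j(\tau)^{1/2}\qquad(\tau\in W_j).
\]
Since $\sum_jd_j^2\le1$ and $\sum_j(d_j')^2\le1$, the map $\Phi(c)=\sum_jd_j'cd_j$ is a contraction on $A$. It maps $C$ into $C$. It is pointwise multiplication by the function $\sigma\mapsto\sum_jd_j'(r(\sigma))d_j(s(\sigma))$, which equals $h$ on $W$ and vanishes on $Q$. Hence $\Phi(b)=h\cdot b$. By \eqref{eq:bisection},
\[
\|\Phi(a)-h\cdot a\|\le\|\Phi(a-b)\|+\|h\cdot(b-a)\|_\infty<2\delta .
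\]
Since $\Phi(a)\in C$ and $\delta$ is arbitrary, $h\cdot a\in C$.
\end{proof}

We next show that $\ItI$ is necessary for every twist. The two obstructions, parallel elements and large isotropy, are those found in \cite[Section~8]{BCF}; see also \cite[Example~5.1]{BEFPR} and \cite{KU}. The treatment of large isotropy in \cite{BCF} requires the twist to be trivial over the isotropy group. A spectral argument avoids this.

\begin{prop}\label{prop:necessary}
If $G$ is not $\ItI$, then there is $f\in C_c(G;\Sigma)$ such that $C^*(D,f)$ is not of the form $A(H)$ for any wide open subgroupoid $H$.
\end{prop}

\begin{proof}
By \eqref{eq:I2I}, either there are units $u\ne v$ with $|uGv|\ge2$, or there is a unit $v$ with $|vGv|\ge3$. Put $O=\{u,v\}$ or $O=\{v\}$ accordingly. For each $\gamma\in OGO$, choose $n_\gamma\in C_c(G;\Sigma)$ with $|n_\gamma(\gamma)|=1$, supported in a bisection in which $\gamma$ is the only element with range or source in $O$. We are free to multiply $n_\gamma$ by an element of $\TT$.

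The projection $p=p_{OGv}$ commutes with $D$ and with each $n_\gamma$. Let $\pi$ be the representation on $p\cH$ of the $C^*$-algebra they generate, and put $t_\gamma=\pi(n_\gamma)$. We will choose $f$ in this algebra and put $C=C^*(D,f)$. Suppose that $C=A(H)$. If $\gamma\in OGO$ and $f(\gamma)\ne0$, then $\gamma\in H$, so $n_\gamma d\in C$ for some $d\in D$ with $d(s(\gamma))=1$. Since $\pi(n_\gamma d)=t_\gamma$, we have
\begin{equation}\label{eq:forced}
f(\gamma)\ne0\implies t_\gamma\in\pi(C).
\end{equation}
We contradict \eqref{eq:forced} in each of three cases.

Case 1: $O=\{u,v\}$. Take distinct $\gamma,\eta\in uGv$. Both $t_\gamma$ and $t_\eta$ are partial isometries from $p_{vGv}\cH$ onto $p_{uGv}\cH$. So $w=t_\gamma^*t_\eta$ is a unitary on $p_{vGv}\cH$, and after rescaling $n_\eta$ its spectrum contains $-1$. Use $t_\gamma$ as a matrix unit to identify $C^*(t_\gamma,t_\eta)$ with $M_2(\CC)\otimes C^*(w)$, so that $t_\gamma=e_{21}\otimes1$, $t_\eta=e_{21}\otimes w$, and $\pi(D)$ consists of the diagonal scalar matrices. Let $f=n_\gamma+n_\eta$. Evaluation at $w=-1$ kills $\pi(f)$, so it maps $\pi(C)$ into the diagonal matrices. It maps $t_\gamma$ to $e_{21}$, contradicting \eqref{eq:forced}.

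In the remaining cases $O=\{v\}$. Then $\pi(D)=\CC1$, and the $t_\gamma$ are linearly independent unitaries with $t_v\in\TT1$ and $t_\gamma t_\eta\in\TT t_{\gamma\eta}$.

Case 2: some $\gamma\in vGv$ has $\gamma\ne\gamma\inv$. The unitary $t_\gamma$ is not scalar, so after rescaling its spectrum contains two distinct conjugate points. Let $f=n_\gamma+n_\gamma^*$. Then $f(\gamma)\neq0$. Every element of $\pi(C)=C^*(1,t_\gamma+t_\gamma^*)$ is a function of $t_\gamma$ that takes the same value at these two points. So $t_\gamma\notin\pi(C)$, contradicting \eqref{eq:forced}.

Case 3: every element of $vGv$ is its own inverse. Take distinct $\gamma,\eta\in vGv\setminus\{v\}$, rescale so that $t_\gamma^2=t_\eta^2=1$, and let $f=n_\gamma+n_\eta$. By \eqref{eq:forced}, the abelian algebra $\pi(C)=C^*(1,t_\gamma+t_\eta)$ contains $t_\gamma$ and $t_\eta$. These self-adjoint unitaries therefore commute, so their sum has spectrum in $\{-2,0,2\}$ and $\dim\pi(C)\le3$. But $\pi(C)$ contains the four independent elements $1,t_\gamma,t_\eta,t_\gamma t_\eta$.
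\end{proof}

Together these results give a criterion with no hypothesis on $A$.

\begin{thm}\label{thm:general}
Let $\Sigma\to G$ be a twist over a locally compact Hausdorff \'etale groupoid. The following are equivalent:
\begin{enumerate}
\item every intermediate $C^*$-algebra equals $A(H)$ for some wide open subgroupoid $H$;
\item $G$ is $\ItI$, and $A_H=A(H)$ for every wide open subgroupoid $H$.
\end{enumerate}
If $G$ is effective, they hold if and only if $(A,D)$ is purely Cartan.
\end{thm}

\begin{proof}
Lemma~\ref{lem:sandwich} shows that (2) implies (1). Assume (1). Then $G$ is $\ItI$ by Proposition~\ref{prop:necessary}. If $H$ is a wide open subgroupoid, then $A_H$ is an intermediate $C^*$-algebra, so $A_H=A(H')$ for some $H'$. Taking the union of the sets $S_a$ on each side gives $H=H'$. The last statement is Lemma~\ref{lem:regular}(2).
\end{proof}

We can now prove our main theorem.

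\begin{thm}\label{thm:main}
Let $(A,D)$ be a Cartan pair with twist $\Sigma\to G$, and suppose that $A$ is exact. Then $(A,D)$ is purely Cartan if and only if $G$ is $\ItI$. In that case
\[
H\mapsto C_r^*(H;\Sigma|_H)
\]
is a lattice isomorphism from the wide open subgroupoids of $G$ onto the set of all $C^*$-algebras between $D$ and $A$. In particular, a $C^*$-diagonal of an exact $C^*$-algebra is a $C^*$-diagonal of every intermediate $C^*$-algebra.
\end{thm}

\begin{proof}
The equivalence and the surjectivity follow from Theorems~\ref{thm:support} and~\ref{thm:general}. Since $H=\bigcup_{a\in A(H)}S_a$, we have $H\subseteq H'$ if and only if $A(H)\subseteq A(H')$. So the map is an order isomorphism. For the last statement, a principal groupoid is $\ItI$ and all its subgroupoids are principal.
\end{proof}

\section{Free actions}\label{sec:free}

Suppose $G$ acts on a locally compact Hausdorff space $Y$ with anchor map $\varrho\colon Y\to\go$. The transformation groupoid $G\ltimes Y=\{(\sigma,y):s(\sigma)=\varrho(y)\}$ is locally compact, Hausdorff and \'etale; the element $(\sigma,y)$ has source $y$ and range $\sigma y$. It is principal exactly when the action is free. We write $\Sigma\ltimes Y$ for the pull-back of $\Sigma$ along $(\sigma,y)\mapsto\sigma$.

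The counterexample in the next proof is a ghost operator. Suzuki \cite[Proposition~2.7]{Suz} used ghosts in a similar way for inclusions of one crossed product in another.

\begin{thm}\label{thm:free}
Let $\Sigma\to G$ be a twist over a locally compact Hausdorff \'etale groupoid. The following are equivalent:
\begin{enumerate}
\item $C_r^*(G;\Sigma)$ is exact;
\item $(C_r^*(G\ltimes Y;\Sigma\ltimes Y),C_0(Y))$ is purely Cartan for every free action of $G$ on a locally compact Hausdorff space $Y$.
\end{enumerate}
If $\go$ is compact, it is enough to consider compact $Y$ in \textup{(2)}.
\end{thm}

\begin{proof}
Assume (1), so that $G$ is uniformly locally amenable. A window $K'$ of $G\ltimes Y$ projects onto a window $K$ of $G$. The projection maps each source fibre of $G\ltimes Y$ bijectively onto a source fibre of $G$, and it takes $K'$-edges to $K$-edges. Given a weight on $G\ltimes Y$, restrict it to a fibre on which it is nonzero, transfer it to $G$, and pull back the set $F$ from Definition~\ref{def:ULA}. This shows that $G\ltimes Y$ is uniformly locally amenable. So (2) follows from Theorems~\ref{thm:exact} and~\ref{thm:main}.

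Now assume that (1) fails. By Theorem~\ref{thm:exact} we may take $K,g,V_n,M_n$ from Lemma~\ref{lem:ghost}. We first construct a free action. Give $\Omega=G\times\NN$ the discrete topology. Extend $(\eta,n)\mapsto r(\eta)$ to a continuous map $\varrho$ from $\beta\Omega$ to the one-point compactification of $\go$, and put $Y=\varrho\inv(\go)$. Then $Y$ is open in $\beta\Omega$ and $\varrho\colon Y\to\go$ is proper. In particular, $Y$ is compact if $\go$ is.

For an open bisection $W$, left multiplication in the first coordinate is a bijection from $\Omega\cap\varrho\inv(s(W))$ onto $\Omega\cap\varrho\inv(r(W))$. It extends to a homeomorphism $\alpha_W$ between the closures of these sets in $\beta\Omega$. For $\sigma\in W$ and $\varrho(y)=s(\sigma)$, put $\sigma y=\alpha_W(y)$. By density of $\Omega$, this is independent of $W$ and defines a continuous action on $Y$. If $\sigma$ is not a unit, choose $W$ disjoint from $\go$. Then $\alpha_W$ fixes no point of $\Omega$. The graph on $\Omega$ joining each $\omega$ to $\alpha_W(\omega)$ has degree at most two, so it has a proper colouring with three colours. The closures of the colour classes partition $\beta\Omega$, and $y$ and $\sigma y$ lie in different ones. So the action is free.

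Put $A'=C_r^*(G\ltimes Y;\Sigma\ltimes Y)$. The set $\Omega$ is invariant, and $G\ltimes\Omega$ is a dense, open, discrete subgroupoid of $G\ltimes Y$. So $H=(G\ltimes\Omega)\cup Y$ is a wide open subgroupoid. By Theorem~\ref{thm:general}, it is enough to find $a\in A'_H\setminus A'(H)$.

For $\gamma,\eta\in V_n$, let $[\gamma,\eta]_n=(\gamma\eta\inv,(\eta,n))$ be the element with source $(\eta,n)$ and range $(\gamma,n)$. The vectors $e_\gamma e_\eta^*\in L_{\gamma\eta\inv}$ multiply as matrix units. For $c\in A'$, define a scalar $V_n\times V_n$ matrix $c^{(n)}$ by
\[
c([\gamma,\eta]_n)=c^{(n)}(\gamma,\eta)\,e_\gamma e_\eta^* .
\]
This matrix is a compression of $\lambda(c)$, so $\|c^{(n)}\|\le\|c\|$. A compact subset of $H$ contains only finitely many non-units. So if $c$ has compact support in $H$, then $c^{(n)}$ is diagonal for large $n$. It follows that
\begin{equation}\label{eq:offdiag}
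\text{for }c\in A'(H),\text{ the off-diagonal part of }c^{(n)}\text{ tends to zero in norm.}
\end{equation}

Define a bounded section $f$ on $G\ltimes\Omega$ by $f([\gamma,\eta]_n)=M_n(\gamma,\eta)e_\gamma e_\eta^*$, and $f=0$ elsewhere. If $W$ is an open bisection over which $L$ is trivial, then $\{(\sigma,y):\sigma\in W\}$ is homeomorphic to the open subset $\varrho\inv(s(W))$ of $\beta\Omega$, so $f$ has a unique continuous extension to it. These extensions agree on overlaps. They give a self-adjoint continuous section $f$ on $G\ltimes Y$ that vanishes off $\{(\sigma,y):\sigma\in K\}$. That set is compact because $\varrho$ is proper. So $f\in A'$, and we let $a=g(f)$.

Approximating $g$ by polynomials without constant term shows that $a^{(n)}=g(M_n)$, and that $a$ vanishes at all points of $G\ltimes\Omega$ other than the $[\gamma,\eta]_n$. By Lemma~\ref{lem:ghost}(3) with $T_n=M_n$, the entries of $g(M_n)$ tend to zero uniformly. So for each $\delta>0$, we have $|a|>\delta$ at only finitely many points of the dense set $G\ltimes\Omega$. By continuity $a$ vanishes off $G\ltimes\Omega$, and thus $a\in A'_H$. However, $\|g(M_n)\|=1$ while the diagonal part of $g(M_n)$ tends to zero. By \eqref{eq:offdiag}, $a\notin A'(H)$.
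\end{proof}

\begin{corollary}\label{cor:groups}
A discrete group $\Gamma$ is exact if and only if, for every free action of $\Gamma$ on a compact Hausdorff space $X$, every $C^*$-algebra between $C(X)$ and $C(X)\rtimes_r\Gamma$ equals $C_r^*(H)$ for a wide open subgroupoid $H\subseteq\Gamma\ltimes X$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:free} and~\ref{thm:general} with $G=\Gamma$ and the trivial twist.
\end{proof}

\begin{example}
Let $\Gamma=SL_3(\ZZ)$ act by left translation on the $p$-adic group $X=SL_3(\ZZ_p)$. The action is free and $\Gamma$ is exact \cite{GHW}, so Corollary~\ref{cor:groups} describes all intermediate $C^*$-algebras. The action preserves Haar measure and $\Gamma$ is not amenable, so $\Gamma\ltimes X$ is not amenable. Moreover, $\Gamma$ does not have the approximation property \cite{LdlS}. Hence the theorems of \cite{BCF,BEFPR,KU} do not apply. According to \cite[Section~3]{AAK}, the invariant measure and the failure of the approximation property also exclude the Fej\'er property.
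\end{example}

\begin{rmk}
Theorem~\ref{thm:free} concerns all free actions at once. We do not claim that an individual purely Cartan pair must be exact. Nor do we obtain a spectral theorem for arbitrary $D$-bimodules, since the proof of Theorem~\ref{thm:support} uses that multiplication by $1_H$ is bounded.
\end{rmk}

\section{Intermediate subalgebras in quasi-Cartan inclusions}\label{sec:rings}

Finally we turn to algebras over a commutative unital ring $R$, using the terminology of \cite{A+8,BCF}. An element $n$ of an algebra $A\supseteq D$ is now a normalizer if there is $k\in A$ with $nkn=n$, $knk=k$ and $nDk\cup kDn\subseteq D$. We need two facts. First, every quasi-Cartan pair has the form $(A,D)=(A_R(G;\Sigma),A_R(\go))$ for a discrete twist over an ample Hausdorff groupoid, and its normalizers are supported on bisections \cite[Theorem~6.6 and Proposition~7.1]{A+8}; see also \cite[Theorems~4.5 and~4.7]{BCF}. Second, an intermediate subalgebra $C$ gives a quasi-Cartan pair $(C,D)$ if and only if $C=A_R(H;\Sigma|_H)$ for a wide open subgroupoid $H$ \cite[Theorem~5.5]{BCF}. The pair is \emph{purely quasi-Cartan} if this holds for every $C$.

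\begin{example}
Let $R$ be a field, $A=M_2(R)$, and $D$ the diagonal matrices. Then $G$ is the full equivalence relation on two points, whose only wide subgroupoids are $\go$ and $G$. The upper triangular matrices form a third intermediate subalgebra. So this diagonal pair is not purely quasi-Cartan.
\end{example}

Thus Theorems~7.4 and~8.11 and Corollary~8.12 in the November 2024 version of \cite{BCF} do not hold as stated. A normalizer in $A$ that lies in $C$ need not be a normalizer in $C$, since its partial inverse $k$ may lie outside $C$. This cannot happen for $C^*$-subalgebras. Over rings the classification is as follows.

\begin{thm}
Let $(A,D)$ be a quasi-Cartan pair over $R$ with $A\ne D$, and let $\Sigma\to G$ be its twist. Then $(A,D)$ is purely quasi-Cartan if and only if $R$ is $\FF_2$ or $\FF_3$ and $G$ is a bundle of groups of order at most two.
\end{thm}

\begin{proof}
By the support of a subalgebra we mean the union of the supports of its elements. Suppose that the pair is purely quasi-Cartan. For $0\ne t\in R$, the subalgebra $D+tA$ has support $G$, so it equals $A$. Evaluating at a point of $G\setminus\go$ gives $tR=R$. Hence $R$ is a field.

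If $r(\gamma)\ne s(\gamma)$, choose a compact open bisection $W\ni\gamma$ with $r(W)\cap s(W)=\emptyset$. The sections supported in $\go\cup W$ form an intermediate subalgebra whose support contains $\gamma$ but not $\gamma\inv$, which is impossible. So $G$ is a group bundle and $D$ is central. For $x\in\go$, restriction is a homomorphism of $A$ onto the twisted group algebra $A_x$ of $xGx$. Taking preimages, we see that
\begin{equation}\label{eq:graded}
\text{each unital subalgebra of $A_x$ consists of all sections supported on some subgroup.}
\end{equation}

Let $0\ne w\in A_x$ be supported at a single element $\gamma\ne x$. By \eqref{eq:graded} applied to $R[w]$, the element $\gamma$ has finite order $k\ge2$. So $w^k=t1$ for some $t\in R^\times$. Since sections are locally constant, there are a compact open neighbourhood $U$ of $x$ and an extension $n\in1_UA$ of $w$ with $n^k=t1_U$. If $c\in R^\times$ and $c^k\ne t$, then $n-c1_U$ is invertible in $1_UA$, because it divides $n^k-c^k1_U$. As $D$ is central, $n-c1_U$ is then a normalizer. But its support contains both $x$ and $\gamma$, so it is not a bisection. Hence $c^k=t$ for all $c\in R^\times$, and in particular $t=1$.

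Now $1$ and $1+w+\dots+w^{k-1}$ span a two-dimensional subalgebra whose support has $k$ points. So $k=2$ by \eqref{eq:graded}. Thus $c^2=1$ for all $c\in R^\times$, and $R$ is $\FF_2$ or $\FF_3$. Moreover, the nonzero elements of $A_x$ that are supported at a single point form a group of exponent at most two, so they commute. If two of them, $w$ and $w'$, were supported at distinct non-units, then $1$ and $(1+w)(1+w')$ would span a two-dimensional subalgebra whose support has four points. Hence $|xGx|\le2$.

Conversely, suppose that $R$ is a field and $G$ is a bundle of groups of order at most two. Then $G\setminus\go$ is a bisection, and every open set containing $\go$ is a subgroupoid. Let $C$ be an intermediate subalgebra with support $H$. For $c\in C$, the set $(c-c|_{\go})D\subseteq C$ consists of all elements of $A$ supported in $S_c\setminus\go$. A compact open subset of $H\setminus\go$ is a finite disjoint union of compact open subsets of such sets. Hence $C=A_R(H;\Sigma|_H)$.
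\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Exact groupoids}, arXiv:1605.05117.

\bibitem{AAK} Anshu, T.~Amrutam and P.~Karmakar, \emph{Fej\'er property and Galois correspondence for groupoid $C^*$-algebras}, arXiv:2511.14474.

\bibitem{Aoi} H.~Aoi, \emph{A construction of equivalence subrelations for intermediate subalgebras}, J. Math. Soc. Japan \textbf{55} (2003).

\bibitem{A+8} B.~Armstrong, G.G.~de Castro, L.O.~Clark, K.~Courtney, Y.-F.~Lin, K.~McCormick, J.~Ramagge, A.~Sims and B.~Steinberg, \emph{Reconstruction of twisted Steinberg algebras}, Int. Math. Res. Not. (2023); arXiv:2101.08556.

\bibitem{BNSWW} J.~Brodzki, G.A.~Niblo, J.~\v{S}pakula, R.~Willett and N.~Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013).

\bibitem{BCF} J.H.~Brown, L.O.~Clark and A.H.~Fuller, \emph{Intermediate subalgebras of Cartan embeddings in rings and C*-algebras}, arXiv preprint, November 2024.

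\bibitem{BEFPR} J.H.~Brown, R.~Exel, A.H.~Fuller, D.R.~Pitts and S.A.~Reznikoff, \emph{Intermediate $C^*$-algebras of Cartan embeddings}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021); arXiv:1912.03686.

\bibitem{BFPR} J.H.~Brown, A.H.~Fuller, D.R.~Pitts and S.A.~Reznikoff, \emph{Graded $C^*$-algebras and twisted groupoid $C^*$-algebras}, New York J. Math. \textbf{27} (2021).

\bibitem{BO} N.P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BKa} A.~Buss and P.~Karmakar, \emph{Rapid decay and localizability for Fell bundles over \'etale groupoids}, arXiv:2604.23907.

\bibitem{BKr} A.~Buss and J.~Kranz, \emph{On groupoids beyond partial actions, inner amenability, and models for Kirchberg algebras}, arXiv:2604.17921.

\bibitem{CS} J.~Cameron and R.R.~Smith, \emph{A Galois correspondence for reduced crossed products of unital simple $C^*$-algebras by discrete groups}, arXiv:1706.01803.

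\bibitem{CTWY} X.~Chen, R.~Tessera, X.~Wang and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008).

\bibitem{Elek} G.~Elek, \emph{Uniform local amenability implies property A}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{FK} A.H.~Fuller and P.~Karmakar, \emph{Fourier coefficients and rapid decay in reduced groupoid $C^*$-algebras}, arXiv preprint, 2024.

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005).

\bibitem{KU} M.~Kennedy and D.~Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem{KM} B.K.~Kwa\'sniewski and R.~Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{LdlS} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011).

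\bibitem{LQH} R.~Liu, X.~Qiang and C.~Hou, \emph{On diagonal bimodules of \'etale groupoid $C^*$-algebras}, arXiv:2511.18459.

\bibitem{Oz} N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000).

\bibitem{Raad} A.I.~Raad, \emph{A generalization of Renault's theorem for Cartan subalgebras}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem{Ren08} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).

\bibitem{RW} J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Sako14} H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014).

\bibitem{Sako20} H.~Sako, \emph{Finite-dimensional approximation properties for uniform Roe algebras}, J. Lond. Math. Soc. \textbf{102} (2020).

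\bibitem{Suz} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020); arXiv:1805.02077.

\bibitem{Was} S.~Wassermann, \emph{Tensor products of free-group $C^*$-algebras}, Bull. London Math. Soc. \textbf{22} (1990).

\end{thebibliography}

\end{document}
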